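\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\arA{\mathbf A}
\def\arB{\mathbf B}
\def\arC{\mathbf C}
\def\CC{\mathbb C}
\def\M{\mathcal M}
\def\R{\mathcal R}
\def\lk{\operatorname{lk}}

\begin{document}

\title[Roots of colored braids]
{Roots of colored braids:\\ a short proof of a theorem of Lee and Lee}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
E.-K.~Lee and S.-J.~Lee proved that two $P$-pure braids with the same
$k$-th power are conjugate by a $P$-straight, 1-unlinked braid.
It follows that roots are unique up to conjugacy in the Artin groups of type
$\arB_n$, $\tilde\arA_{n-1}$ and $\tilde\arC_{n-1}$.
We give a short proof of their theorem.

We pass to a stronger statement about braids with colored strands,
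which is inherited by the tubular braid of a reducible braid as well as by its
interior braids. The reducible case then becomes a single inductive step.
The theorem of Gonz\'alez-Meneses on roots of braids, which the original proof
uses, is not assumed. It comes out as the case of one color.
\end{abstract}

\maketitle

\section{Introduction}

A Coxeter matrix $(m_{ij})$ determines an \emph{Artin group}, with generators
$s_i$ and with a relation $s_is_js_i\cdots=s_js_is_j\cdots$, of length $m_{ij}$
on each side, whenever $i\ne j$ and $m_{ij}$ is finite.
Type $\arA_{n-1}$ gives the braid group $B_n$, with generators
$\sigma_1,\ldots,\sigma_{n-1}$.
We say that \emph{roots are unique up to conjugacy} in a group if any two of
its elements with the same $k$-th power, $k\ne0$, are conjugate in that group.

\begin{theorem}[Gonz\'alez-Meneses~\cite{Gon03} for type $\arA_n$;
Lee and Lee~\cite{LL10}]\label{thm:artin}
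Roots are unique up to conjugacy in the Artin groups of type
$\arA_n$, $\arB_n=\arC_n$, $\tilde\arA_{n-1}$ and $\tilde\arC_{n-1}$.
\end{theorem}

Lee and Lee derive their cases from a theorem that controls the conjugating
braid. It is stated in the following terms.

\begin{definition}
Let $P\subset\{1,\ldots,n\}$.
A braid in $B_n$ is \emph{$P$-pure} if its permutation fixes $P$ pointwise.
It is \emph{$P$-straight} if, moreover, the strands indexed by $P$ form a
trivial braid.
A $\{1\}$-pure braid is \emph{1-unlinked} if it is killed by the homomorphism
$\lk$ that counts the total winding of the other strands around the first.
Thus $\lk(\sigma_1^2)=1$, and $\lk(\sigma_j)=0$ for $j\ge2$.
\end{definition}

\begin{theorem}[Lee and Lee~\cite{LL10}]\label{thm:main}
Suppose that $1\in P\subset\{1,\ldots,n\}$, that $\alpha,\beta\in B_n$ are
$P$-pure, and that $\alpha^k=\beta^k$ with $k\ne0$.
Then $\beta=\gamma\alpha\gamma^{-1}$ for some $\gamma\in B_n$ which is
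$P$-straight and 1-unlinked.
\end{theorem}

The Artin groups of type $\arB_n$, $\tilde\arA_{n-1}$ and $\tilde\arC_{n-1}$
are the subgroups of $B_{n+1}$ formed by the $\{1\}$-pure, the 1-unlinked and
the $\{1,n+1\}$-pure braids, respectively~\cite{All02,CC05}.
So Theorem~\ref{thm:main} gives these cases of Theorem~\ref{thm:artin}.
It has also been applied to braid groups of imprimitive complex reflection
groups~\cite{CLL15}.

The purpose of this paper is to give a short proof of Theorem~\ref{thm:main}.
The obstacle to a direct induction is that collapsing a tube of strands to one
strand loses its width and its interior braid. The width affects $\lk$, and
the interior braids restrict which tubes may be exchanged.
Both can be accounted for by giving the tubes a color of their own.

\begin{definition}\label{def:neutral}
Assign a color to each of the $n$ base points.
The braids whose permutations preserve colors form a subgroup $G$ of $B_n$,
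called a \emph{mixed braid group}.
A base point is \emph{solitary} if no other base point has its color.
Let $x$ be solitary, let $c$ be a color, and let $\gamma\in G$ be represented
by a motion of points in $\CC$.
We write $\lk_{x,c}(\gamma)$ for the winding number about $0$ of the loop
\begin{equation}\label{eq:lk}
t\longmapsto\prod_y\,(y-x(t)),
\end{equation}
where $x(t)$ is the position of $x$ at time $t$, and $y$ runs over the points
of color $c$ at time $t$ other than $x(t)$. An empty product gives winding
number $0$.
We call $\gamma$ \emph{neutral} if its solitary strands form a trivial braid
and all the numbers $\lk_{x,c}(\gamma)$ vanish.
\end{definition}

\begin{theorem}\label{thm:color}
Let $G$ be a mixed braid group. If $\alpha,\beta\in G$ and $\alpha^k=\beta^k$
with $k\ne0$, then $\beta=\gamma\alpha\gamma^{-1}$ for some neutral
$\gamma\in G$.
\end{theorem}

To deduce Theorem~\ref{thm:main}, give each point of $P$ its own color, and use
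one further color for all the remaining points.
Then $G$ is the group of $P$-pure braids.
A neutral braid is $P$-straight because the points of $P$ are solitary, and it
is 1-unlinked because $\lk=\sum_c\lk_{1,c}$.
With one color, Theorem~\ref{thm:color} is the theorem of Gonz\'alez-Meneses.
With $n$ colors, it is the uniqueness of roots of pure braids, due to
Bardakov~\cite{Bar92} (see also~\cite{KR03}).
Neither result is used below.

\smallskip
We end the introduction by comparing our argument with the earlier ones.
Like~\cite{Gon03} and~\cite{LL10}, it rests on the Nielsen-Thurston
classification and on induction on $n$.
Those papers apply the induction hypothesis to the interior braids, and treat
the tubular braid according to its type.
When that braid is periodic and non-central, the proof in~\cite{LL10} takes a
conjugating braid from~\cite{Gon03}, and repairs it with explicit braids whose
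commutation with $\alpha$ is checked by computation.
Here the induction hypothesis applies to the tubular braid too, so this case
distinction and these computations disappear.

Three ingredients are borrowed.
The description of symmetric configurations through $y\mapsto y^s$ is that of
Bessis, Digne and Michel~\cite{BDM02} (see also~\cite[\S3]{GW04}).
The idea of adjusting a linking number by a braid commuting with $\alpha$ is
from~\cite{LL10}; we need it only for a rigid rotation.
The passage around a cycle of tubes is the usual conjugacy argument in a wreath
product, and it occurs in both~\cite{Gon03} and~\cite{LL10}.

\section{Preliminaries}

Braids are multiplied from right to left, like maps.
For a finite colored set $X\subset\CC$, let $\M$ be the space of colored
subsets of $\CC$ having as many points of each color as $X$.
It is a connected covering of the space of uncolored configurations, and the
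mixed braid group of $X$ is $G(X)=\pi_1(\M,X)$.

Forgetting the non-solitary points, and forming the products in~\eqref{eq:lk},
are continuous maps on $\M$. The neutral braids are the common kernel of the
induced homomorphisms. Hence they form a normal subgroup of $G(X)$, which is
respected when the base point is moved along a path in $\M$.
In proving Theorem~\ref{thm:color} we may therefore move the base point, and
conjugate $\alpha$ and $\beta$ simultaneously by any element of $G(X)$.

\subsection{The Nielsen-Thurston classification}

A braid is \emph{periodic} if it has a nonzero power in the center of $B_n$.
A simple closed curve in $\CC\setminus X$ is \emph{essential} if it encloses at
least two and fewer than $n$ points of $X$. Curves are taken up to isotopy.
Every $\zeta\in B_n$, $n\ge2$, falls under one of the following three cases,
and we use only the classical facts listed with them.

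\begin{enumerate}
\item[(N1)]
\emph{$\zeta$ is periodic.}
By the theorem of Brouwer, Ker\'ekj\'art\'o and Eilenberg
(see~\cite{CK94} and~\cite[Lemma~3.1]{GW04}), a periodic braid is freely
homotopic, as a loop of uncolored configurations, to a rigid rotation
$$
\rho_{\theta,Z}(t)=e^{2\pi i\theta t}Z\qquad(0\le t\le1),
$$
where $\theta\in\mathbb Q$ and $e^{2\pi i\theta}Z=Z$.

\item[(N2)]
\emph{$\zeta$ is pseudo-Anosov.}
Its centralizer in $B_n$ is isomorphic to $\mathbb Z^2$
\cite[Proposition~4.1]{GW04}.

\item[(N3)]
\emph{$\zeta$ is reducible and not periodic.}
Its canonical reduction system $\R(\zeta)$ is a nonempty finite family of
disjoint, pairwise non-isotopic essential curves, and every braid commuting
with $\zeta$ permutes these curves~\cite{BLM83,Iva92}.
\end{enumerate}

\subsection{Tubular and interior braids}\label{sec:tubes}

Let $D_1,\ldots,D_r$ be small disjoint round disks of equal radius.
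Suppose that the sets $X\cap D_j$ are translates of one nonempty colored
set~$Y$.
Let $X_0$ be obtained from $X$ by replacing each $X\cap D_j$ with the center
of $D_j$, and giving these $r$ centers a new color~$*$.
A braid $\xi_0\in G(X_0)$ permutes the centers, and we write $j\mapsto\xi_0(j)$
for this permutation.

Given $\xi_0\in G(X_0)$ and $\xi_1,\ldots,\xi_r\in G(Y)$, define
$[\xi_0;\xi_1,\ldots,\xi_r]\in G(X)$ as follows.
First perform $\xi_j$ inside $D_j$ for each $j$. Then perform $\xi_0$, carrying
the disks along with their centers without rotating them (and shrinking them on
the way if necessary).
We call $\xi_0$ the \emph{tubular} braid and the other entries the
\emph{interior} braids. All the entries can be recovered by deleting strands,
and
\begin{equation}\label{eq:prod}
[\xi_0;\xi_1,\ldots,\xi_r]\,[\eta_0;\eta_1,\ldots,\eta_r]
=[\xi_0\eta_0;\ \xi_{\eta_0(1)}\eta_1,\ldots,\xi_{\eta_0(r)}\eta_r].
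\end{equation}
Every element of $G(X)$ that permutes the curves $\partial D_j$ has this form.
This is the standard decomposition of a reducible braid~\cite[\S3]{Gon03};
the entries preserve colors because the whole braid does.

\subsection{Neutral braids and tubes}

\begin{lemma}\label{lem:tubes}
In the situation of \S\ref{sec:tubes}, the following hold.
\begin{itemize}
\item[(i)]
If $\xi_0$ is neutral, then so is $[\xi_0;1,\ldots,1]$.
\item[(ii)]
If $r\ge2$, or if $r=1$ and $\xi_1$ is neutral, then
$[1;\xi_1,\ldots,\xi_r]$ is neutral.
\end{itemize}
\end{lemma}

\begin{proof}
All the disks contain the same colors, so a solitary point $x$ of $X$ can lie
in a disk only when $r=1$. In that case it is solitary in $Y$.
In all cases its image $\bar x$ in $X_0$ is solitary.

(i)\ \
The solitary strands of $[\xi_0;1,\ldots,1]$ are parallel copies of solitary
strands of $\xi_0$, so they form a trivial braid.
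Let $m_c$ be the number of points of color $c$ in $Y$.
In~\eqref{eq:lk}, a factor coming from two points of the same disk does not
wind. In the other factors we may shrink the disks to their centers. Thus
$$
\lk_{x,c}([\xi_0;1,\ldots,1])
=\lk_{\bar x,c}(\xi_0)+m_c\lk_{\bar x,*}(\xi_0)=0.
$$

(ii)\ \
The points outside the disks stay still and the others stay in their disks.
So a solitary point outside the disks has all its linking numbers zero.
If $r\ge2$, there are no other solitary points, and we are done.
If $r=1$, the solitary strands in $D_1$ are among those of $\xi_1$, so they can
be made constant by a homotopy within $D_1$.
For each such strand $x$ we have $\lk_{x,c}([1;\xi_1])=\lk_{x,c}(\xi_1)=0$,
since the factors of~\eqref{eq:lk} with $y\notin D_1$ do not wind.
\end{proof}

\section{Uniqueness of roots in mixed braid groups}

We now prove Theorem~\ref{thm:color}, according to the type of the common power
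$\alpha^k=\beta^k$.
The periodic case is Lemma~\ref{lem:per}, and the pseudo-Anosov case is
immediate. In the reducible case we collapse one orbit of reduction curves.
Induction then lets us match first the tubular braids and then the interior
braids.

\begin{lemma}\label{lem:per}
Theorem~\ref{thm:color} holds if $n\ge2$ and $\alpha^k$ is periodic.
\end{lemma}

\begin{proof}
Both $\alpha$ and $\beta$ are periodic. Lifting the homotopies of (N1) to $\M$,
we see that they are freely homotopic in $\M$ to loops $\rho_{\theta,Z}$ and
$\rho_{\theta',Z'}$.
The discriminant $\prod_{y\ne y'}(y-y')$ winds $n(n-1)\theta$ times along
$\rho_{\theta,Z}$, so $\alpha^k=\beta^k$ gives $\theta=\theta'$.
After moving the base point we may assume that $Z=X$ and
$\alpha=\rho_{\theta,X}$.

Let $s$ be the order of $\omega=e^{2\pi i\theta}$, and let $F\subset\M$ be the
set of colored configurations invariant under multiplication by $\omega$.
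It contains $X$ and $Z'$.
A path $p$ in $F$ gives a free homotopy $u\mapsto\rho_{\theta,p(u)}$ whose base
point travels along $p$. Consequently:
\begin{itemize}
\item[(a)] every loop in $F$ based at $X$ commutes with $\alpha$;
\item[(b)] if $F$ is path connected, then $\alpha$ and $\beta$ are conjugate
in $G(X)$.
\end{itemize}
If $s=1$, then $F=\M$, and (a) and (b) give $\alpha=\beta$.

Suppose that $s\ge2$, and let $n_c$ be the number of points of color $c$.
A configuration in $F$ consists of monochromatic orbits of size $s$, and
possibly the origin. The origin is present with color $c$ exactly when
$s\nmid n_c$.
Hence $y\mapsto y^s$ identifies $F$ with the space of configurations in
$\CC\setminus\{0\}$ having $\lfloor n_c/s\rfloor$ points of each color $c$.
This space is path connected, so $\beta=\gamma\alpha\gamma^{-1}$ for some
$\gamma\in G(X)$.

If there is no solitary point, then $\gamma$ is neutral.
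Otherwise there is exactly one, say $x$, since a solitary point must be at the
origin.
For each other color $c$ of $X$, move one point of color $c$ in the quotient
configuration once around the origin, keeping the others still.
This defines a loop $\tau_c$ in $F$.
The product of the points in the orbit of $y$ is $\pm y^s$, so
$\lk_{x,c}(\tau_c)=1$ and $\lk_{x,c'}(\tau_c)=0$ for $c'\ne c$.
Therefore
$$
\gamma\prod_c\tau_c^{-\lk_{x,c}(\gamma)}
$$
is neutral. By (a), it still conjugates $\alpha$ to $\beta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:color}}]
We use induction on $n$, for all colorings at once. The case $n=1$ is trivial.
Replacing $k$ by $n!\,|k|$, we may assume that $k>0$ and that
$\zeta=\alpha^k=\beta^k$ is a pure braid.
Note that $\alpha$ and $\beta$ commute with $\zeta$.
If $\zeta$ is periodic, Lemma~\ref{lem:per} applies.
If $\zeta$ is pseudo-Anosov, then $\alpha$ and $\beta$ lie in a group
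isomorphic to $\mathbb Z^2$ by (N2), so $\alpha=\beta$.

In the remaining case, $H=\langle\alpha,\beta\rangle$ permutes the curves of
$\R(\zeta)$ by (N3). Choose one $H$-orbit of curves.
For each color, these curves enclose the same number of points of that color.
In particular, no two of them are nested, so they bound disjoint disks
$D_1,\ldots,D_r$.
After moving the base point by an isotopy of the plane, we are in the situation
of \S\ref{sec:tubes}.
Since the curves are essential, both $X_0$ and $Y$ have fewer than $n$ points.
We write $\xi=[\xi_0;\xi_1,\ldots,\xi_r]$ for any braid $\xi$ that permutes the
curves $\partial D_j$.

The braid $\zeta_0$ is pure. So for $\eta\in H$, the equation
$\eta\zeta=\zeta\eta$ and~\eqref{eq:prod} give
$\zeta_{\eta_0(j)}=\eta_j\zeta_j\eta_j^{-1}$ for $1\le j\le r$.
As $H$ is transitive on the disks, $\zeta_1,\ldots,\zeta_r$ are conjugate in
$G(Y)$.
Conjugating $\alpha$ and $\beta$ by a common braid with trivial tubular part,
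we may assume that
$$
\zeta=[\zeta_0;\nu,\ldots,\nu]\qquad\mbox{for some $\nu\in G(Y)$}.
$$

\smallskip\noindent\emph{The tubular braids.}
We have $\alpha_0^k=\zeta_0=\beta_0^k$ in $G(X_0)$.
By induction, $\beta_0=\chi_0\alpha_0\chi_0^{-1}$ for some neutral
$\chi_0\in G(X_0)$.
Then $\chi_0$ commutes with $\zeta_0$, so $\chi=[\chi_0;1,\ldots,1]$ commutes
with $\zeta$ by~\eqref{eq:prod}.
Thus $\chi\alpha\chi^{-1}$ is again a $k$-th root of $\zeta$, and $\chi$ is
neutral by Lemma~\ref{lem:tubes}~(i).
Replacing $\alpha$ by $\chi\alpha\chi^{-1}$, we may assume that
$\alpha_0=\beta_0$.

\smallskip\noindent\emph{The interior braids.}
By~\eqref{eq:prod}, a braid $\gamma=[1;\gamma_1,\ldots,\gamma_r]$ satisfies
$\gamma\alpha=\beta\gamma$ if and only if
\begin{equation}\label{eq:cycle}
\gamma_{\alpha_0(j)}=\beta_j\gamma_j\alpha_j^{-1}\qquad(1\le j\le r).
\end{equation}
We solve these equations on each cycle $(j_1,\ldots,j_\ell)$ of the permutation
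$j\mapsto\alpha_0(j)$.
The length $\ell$ divides $k$, because $\alpha_0^k$ is pure. Put
$$
a=\alpha_{j_\ell}\cdots\alpha_{j_1},\qquad
b=\beta_{j_\ell}\cdots\beta_{j_1}.
$$
Comparing the $j_1$-th interior braids of $\alpha^k$ and $\beta^k$ gives
$a^{k/\ell}=\nu=b^{k/\ell}$.
By induction, there is a neutral $\gamma_{j_1}\in G(Y)$ with
$\gamma_{j_1}a=b\gamma_{j_1}$.
Define $\gamma_{j_2},\ldots,\gamma_{j_\ell}$ successively by~\eqref{eq:cycle}.
The one remaining equation, for $j=j_\ell$, reads
$\gamma_{j_1}=b\gamma_{j_1}a^{-1}$, and so it holds too.

Hence $\beta=\gamma\alpha\gamma^{-1}$.
If $r=1$, then $\gamma_1$ was chosen neutral.
So $\gamma$ is neutral in all cases, by Lemma~\ref{lem:tubes}~(ii).
This proves Theorem~\ref{thm:color}, and with it Theorems~\ref{thm:main}
and~\ref{thm:artin}.
\end{proof}

\end{document}
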